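\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\be}{\boldsymbol e}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bga}{\boldsymbol\gamma}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\uc}{uc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

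\begin{document}

\title[The rank of Ulrich bundles in positive characteristic]{The optimal order of the rank of Ulrich bundles on polarized varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ulrich bundles; Ulrich complexity; Frobenius morphism; Bogomolov inequality; ball quotients}
\subjclass[2020]{14G17, 14J60, 13A35}

\begin{abstract}
Pine proved that a polarized smooth surface in characteristic $p$ has Ulrich bundles of rank $2p^{2e}$ for all large $e$. We determine, in every dimension, the order in $p$ of the rank that is needed. Every smooth $n$-fold of degree $d$ in characteristic $p$ has an Ulrich bundle of rank at most $C(n,d)\,p^n$. Conversely, for each $n\ge2$ there is a smooth polarized complex $n$-fold on whose reductions modulo $p$ all Ulrich bundles have rank at least $c\,p^n$, with $c>0$ independent of $p$. For the reductions of any complex surface of degree less than its signature, the least rank has order exactly $p^2$. The lower bounds follow from Bogomolov inequalities that remain effective for ranks far above $p$.
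\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ over an algebraically closed field, and let $H$ be a very ample divisor. A nonzero vector bundle $E$ is \emph{Ulrich} if $E(-jH)$ has no cohomology for $1\le j\le n$. Eisenbud and Schreyer \cite{ES} showed that an Ulrich bundle of rank $r$ expresses the $r$-th power of the Chow form as a determinant of linear forms. They asked whether these bundles always exist, and how small their rank can be. The least rank is the \emph{Ulrich complexity} $\uc(X,H)$ of \cite{BES}.

Over $\mathbb C$ there may be no Ulrich bundle. Bogomolov's inequality excludes one whenever
\begin{equation}\label{obstruction}
(n+1)H^n<\bigl(K_X^2-2c_2(X)\bigr)H^{n-2}.
\end{equation}
Anghel \cite{An} found surfaces with this property, and Lopez \cite{Lo} found examples in every higher dimension.

Positive characteristic behaves differently. Pine \cite[Theorem 1.1]{Pi} proved that every polarized smooth surface in characteristic $p$ has Ulrich bundles of rank $2p^{2e}$ for $e\gg0$. They are Frobenius direct images of Ulrich bundles for $p^eH$. Over $\mathbb C$, existence for large multiples of $H$ is due to Coskun and Huizenga \cite{CH} for surfaces. Coskun and Nuer recently extended it to integral Cohen--Macaulay varieties of any dimension; we know their theorem from the account in \cite[\S1]{BMM}. Any such asymptotic theorem that holds in characteristic $p$ gives an Ulrich bundle for $H$ itself, so we do not claim bare existence as new.

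This article concerns the rank. A Frobenius direct image multiplies the rank by at least $p^n$. We show that rank of this order always suffices, and that in general no construction can do better.

By the \emph{reductions} of a complex polarized variety we mean the geometric fibres $(X_k,H_k)$ of positive characteristic of a model over a sufficiently large finitely generated subring of $\mathbb C$. All but finitely many primes occur as $\operatorname{char}k$.

\begin{theorem}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item For each $d$ there are positive integers $R$ and $q_0$, depending only on $n$ and $d$, with the following property. Let $X$ be a smooth projective $n$-fold over an algebraically closed field of characteristic $p>0$, and let $H$ be very ample with $H^n=d$. Then $(X,H)$ has an Ulrich bundle of rank $R\,p^{ne}$ whenever $p^e\ge q_0$. In particular,
\[
\uc(X,H)\le Rq_0^n\cdot p^n .
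\]
\item There are a smooth complex projective $n$-fold $X$, a very ample divisor $H$ and a constant $c>0$ such that every reduction of characteristic $p$ satisfies
\[
\uc(X_k,H_k)\ge c\,p^n .
\]
\end{enumerate}
\end{theorem}

The proof of (1) does not use the existence theorems quoted above. We pass to a cover of $X$ that is finite over $(\bP^1)^n$, as in the constructions of lim Ulrich sequences in \cite{IMW} and of weakly Ulrich bundles in \cite{Pi}. There we take the kernel of a general matrix of maps between Frobenius direct images of line bundles. These maps include differential operators, and for this reason a matrix of bounded size is enough.

The varieties in (2) are covers of arithmetic ball quotients. In dimension two no special choice is needed: the exponent is attained on every surface satisfying \eqref{obstruction}, including Anghel's.

\begin{theorem}\label{second}
Let $X$ be a smooth complex projective variety of dimension $n\ge2$, with a very ample divisor $H$ satisfying \eqref{obstruction}. There is $c>0$ such that $\uc(X_k,H_k)\ge cp^2$ for every reduction of characteristic $p$. If $n=2$, then also $\uc(X_k,H_k)\le Cp^2$ for a constant $C$.
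\end{theorem}

Langer \cite{La3} proved Bogomolov's inequality for semistable sheaves of rank at most $p$ on varieties that lift to $W_2(k)$. Under \eqref{obstruction} this gives the linear bound $\uc>p$. In rank $p^2$ the inequality can fail on surfaces \cite[Theorem 7.1]{Su}. To obtain our lower bounds we measure how the failure depends on the rank. For a torsion-free sheaf $E$ of rank $r$, put
\[
\delta(E)=-\frac{\Delta(E)H^{n-2}}{r^2H^n},\qquad \Delta(E)=2rc_2(E)-(r-1)c_1(E)^2 .
\]
In this notation Bogomolov's inequality reads $\delta(E)\le0$.

\begin{theorem}\label{bog}
Let $X$ be a smooth projective variety of dimension $n\ge2$ over an algebraically closed field $k$ of characteristic $p>0$. Let $H$ be ample and let $\tau>0$ be rational. Assume that
\begin{equation}\label{star}
\text{the $\mathbb Q$-twisted bundle $T_X\langle\tau H\rangle$ is ample on some curve $D_1\cap\dots\cap D_{n-1}$, $D_i\in|b_iH|$.}
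\end{equation}
Let $E$ be a slope semistable torsion-free sheaf of rank $r$.
\begin{enumerate}
\item For every integer $0\le\ell\le n-1$,
\[
\delta(E)\le\tau^2\Bigl(\frac{\ell}{12}+2n^3\,\frac{r^{1/(\ell+1)}}{p}\Bigr).
\]
\item If $X$ lifts to $W_2(k)$, $\tau$ is an integer, and $T_X(\tau H)$ is globally generated, then $\delta(E)\le37n^4\tau^2\sqrt r/p$.
\end{enumerate}
\end{theorem}

Section \ref{upper} proves Theorem \ref{main}(1), and Section \ref{ineq} proves Theorem \ref{bog}. The lower bounds are deduced in Section \ref{lower}. The two parts of Theorem \ref{main} combine as follows; the finitely many primes missed by the reductions are absorbed into $c(n)$.

\begin{cor}
Let $u(n,d,p)$ be the largest Ulrich complexity of a smooth polarized $n$-fold of degree at most $d$ in characteristic $p$. For $n\ge2$ and $d\ge d_0(n)$ there are positive constants such that, for every prime $p$,
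\[
c(n)\,p^n\le u(n,d,p)\le C(n,d)\,p^n .
\]
\end{cor}

\section{Existence of Ulrich bundles of rank $O(p^n)$}\label{upper}

Let $(X,H)$ be as in Theorem \ref{main}(1), over the field $k$, and put $q=p^e$. In this section all constants depend only on $n$ and $d$. This includes those implicit in $O(\cdot)$ and in the phrase ``for large $q$''.

\subsection{A finite cover and its cohomology}

The system $|H|$ embeds $X$ in $\bP^{n+d-1}$. Smooth subvarieties of fixed dimension and degree form a bounded family over $\bZ$ \cite[\S6]{Kl}. So only finitely many Hilbert polynomials occur, and there is a constant $c_0\geq0$ such that $\cO_X$, $\omega_X$ and $\omega_X^{-1}$ are $c_0$-regular.

Let $Z=(\bP^1)^n$, with coordinates $x_i,y_i$ on the $i$-th factor. Multiplication of binary linear forms gives a finite flat map $\rho:Z\to\bP^n$ of degree $n!$. Let $\pi:X\to\bP^n$ be the projection given by a general linear map $\Lambda$, and put
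\[
Y=X\times_{\bP^n}Z,\qquad Y_l=\{x_1=\dots=x_l=0\}\subset Y,\qquad C=Y_{n-1}.
\]
For $\ba\in\bZ^n$, let $\cO(\ba)$ be the pullback to $Y$ of the line bundle of multidegree $\ba$ on $Z$. Write $\be_i$ for the standard basis vectors and $\one=\sum\be_i$. Thus $H$ pulls back to $\cO(\one)$.

\begin{lemma}
The schemes $Y$ and $C$ are smooth and connected.
\end{lemma}

\begin{proof}
The curve $x_1=\dots=x_{n-1}=0$ in $Z$ maps isomorphically onto a line. Hence $C$ is a general linear curve section of $X$, and Bertini's theorem applies. Every connected component of $Y$ surjects onto $Z$ and so meets $C$. Thus $Y$ is connected.

Suppose that the coordinates of $z\in Z$ take exactly $l$ distinct values. The image of the differential of $(z_i)\mapsto z_1\cdots z_n$ consists of the multiples of a fixed form of degree $n-l$. So $d\rho_z$ has rank $l$. Let $l<n$ and fix $x\in X$. The equality $\pi(x)=\rho(z)$ imposes $n$ conditions on $\Lambda$. Subject to these, $d\pi_x$ is arbitrary, and $T_xX\to\operatorname{coker}d\rho_z$ fails to be onto in codimension $l+1$. The pairs $(x,z)$ vary in dimension $n+l$. Therefore a general $\pi$ is transverse to $\rho$.
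\end{proof}

The bundle $\pi_*\cO_X$ and its dual $(\pi_*\omega_X)(n+1)$ are $c_0$-regular. Hence $\rho^*\pi_*\cO_X$, which is the direct image of $\cO_Y$ on $Z$, has a left resolution by sums of $\cO_Z(-(c_0+i)\one)$ and a right resolution by sums of $\cO_Z((c_0+i)\one)$, with $0\le i\le n$. Both remain exact on $\{x_1=\dots=x_l=0\}$.

Fix an integer constant $c\ge\max(c_0+n+2,\,2g(C))$. Call $\ba$ \emph{admissible} if $a_n>0$ and all $|a_i|\ge c$. For such $\ba$, the two resolutions and the K\"unneth formula show that $\cO_{Y_l}(\ba)$ has cohomology only in degree $\#\{i>l:a_i<0\}$; compare \cite[\S3.1]{Pi}. Denote this group by $M_l(\ba)$, and put $M(\ba)=M_0(\ba)$. The resolutions also show that
\[
P(\ba):=\chi(Y,\cO(\ba))=d\,a_1\cdots a_n+\text{lower terms}
\]
has bounded integer coefficients and has degree at most one in each variable.

\begin{lemma}\label{koszul}
Let $h_1,\dots,h_l\in H^0(\cO(\bb))$ have no common zero. Suppose that the vectors $\ba+i\bb$, $|i|\le l$, are admissible and have the same signs. Then the $h_i$ define an injection $M(\ba)\to M(\ba+\bb)^l$ and a surjection $M(\ba-\bb)^l\to M(\ba)$.
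\end{lemma}

\begin{proof}
The relevant twists of the Koszul complex are exact, and all their terms have cohomology in the same single degree. So the induced complexes of cohomology groups are exact.
\end{proof}

We next attach leading exponents to cohomology classes, in the spirit of Okounkov \cite{Ok}. The sections $y_1,\dots,y_l$ do not vanish on $Y_l$, and we use them to regard $M_l(\ba)$ as independent of $a_1,\dots,a_l$. If $1\le l<n$ and both $\ba$ and $\ba-\be_l$ are admissible, the divisor $Y_l\subset Y_{l-1}$ gives exact sequences
\begin{align*}
&0\to M_{l-1}(\ba-\be_l)\xrightarrow{x_l}M_{l-1}(\ba)\to M_l(\ba)\to0&&(a_l>0),\\
&0\to M_l(\ba)\xrightarrow{\ \iota\ }M_{l-1}(\ba-\be_l)\xrightarrow{x_l}M_{l-1}(\ba)\to0&&(a_l<0).
\end{align*}
Filter $M_{l-1}(\ba)$ by $\mathrm{Fil}^\nu=\operatorname{im}x_l^\nu$ if $a_l>0$, and by $\mathrm{Fil}^\nu=\ker x_l^{-\nu}$ if $a_l<0$. Then $\mathrm{Fil}^\nu/\mathrm{Fil}^{\nu+1}\cong M_l(\ba)$ in the respective ranges
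\begin{equation}\label{range}
0\le\nu<a_l-c,\qquad\qquad a_l+c\le\nu<0 .
\end{equation}
In the first case the class of $x_l^\nu u$ is $u|_{Y_l}$. In the second case the class of $u$ is $\iota^{-1}(x_l^{-\nu-1}u)$.

Let $\Box(\ba)$ be the set of $\bnu\in\bZ^n$ such that $\nu_l$ lies in the range \eqref{range} for $l<n$, and $0\le\nu_n<d(a_n-c)$. Fix a point $o\in C$. We say that $u\in M(\ba)$ \emph{has exponent} $\bnu\in\Box(\ba)$ if $u\in\mathrm{Fil}^{\nu_1}$, its class in $M_1(\ba)$ lies in $\mathrm{Fil}^{\nu_2}$, and so on, and the last class, a section on $C$, vanishes to order exactly $\nu_n$ at $o$.

\begin{lemma}\label{exponents}
Let $\ba$ be admissible.
\begin{enumerate}
\item Every $\bnu\in\Box(\ba)$ is an exponent, and elements with distinct exponents are linearly independent. A subspace $U\subset M(\ba)$ realizes at least $\dim U-(\dim M(\ba)-\#\Box(\ba))$ exponents.
\item Suppose that all $b_i\ge c$, and that $\ba+\bb$ is admissible with the signs of $\ba$. If $u\in M(\ba)$ has exponent $\bnu$, $f\in M(\bb)$ has exponent $\bga$, and $\bnu+\bga\in\Box(\ba+\bb)$, then $fu$ has exponent $\bnu+\bga$.
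\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $\cO_C(\ba)$ has degree $da_n$, so each order $\nu_n$ occurs by Riemann--Roch. Thus $\Box(\ba)$, ordered lexicographically, indexes distinct one-dimensional steps in a chain of subspaces of $M(\ba)$. All the assertions follow.

(2) Write $f=x_1^{\gamma_1}f_1$. Restriction to $Y_1$ and the connecting map $\iota$ commute with multiplication by $f_1$. Hence $fu\in\mathrm{Fil}^{\nu_1+\gamma_1}$, and its class is $f_1|_{Y_1}$ times the class of $u$. Repeat this on $Y_1,\dots,Y_{n-2}$. On $C$ the orders of vanishing add.
\end{proof}

\subsection{The choice of multidegrees}

Put $\xi_i=i+\frac12$. For $\lambda$ near $1$, define real numbers $\xi_i'$ near $\xi_i$ by
\begin{equation}\label{pencil}
\prod_i(\xi_i'-z)=\lambda\prod_i(\xi_i-z)-(\lambda-1)\prod_i(i-z).
\end{equation}
At $\lambda=1$ we have $d\xi_i'/d\lambda=\frac12\prod_{l\ne i}\frac{l-i-1/2}{l-i}>0$. So we can fix a rational $\lambda>1$ with $0<\xi_i'-\xi_i<\frac1{10}$ for all $i$. Write $\ba\approx\bb$ if $|a_i-b_i|\le2q^{1-1/(2n)}$ for all $i$.

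\begin{lemma}\label{numerics}
Fix a sufficiently divisible positive integer $s$, and put $s'=s/\lambda$. If $q$ is large in terms of $n,d,s$, there are integer vectors $\ba_1,\dots,\ba_s\approx q\bxi$ and $\ba'\approx q\bxi'$ such that
\[
\sum_{\alpha=1}^sP(\ba_\alpha-jq\one)=s'P(\ba'-jq\one)\qquad(1\le j\le n).
\]
\end{lemma}

\begin{proof}
Let $\ba=\lfloor q\bxi\rfloor$ and $\ba'=\lfloor q\bxi'\rfloor$. By \eqref{pencil}, the polynomial
\[
Q(z)=\lambda^{-1}P(\ba'-z\one)+(1-\lambda^{-1})\,d\prod_i(iq-z)-P(\ba-z\one)
\]
has degree less than $n$. Its coefficient of $z^{n-l}$ is $O(q^{l-1})$ and has bounded denominator. It suffices to arrange that
\begin{equation}\label{tune}
\sum_\alpha\bigl(P(\ba_\alpha-z\one)-P(\ba-z\one)\bigr)=sQ(z).
\end{equation}
Put $P_l(z)=(\partial_1\cdots\partial_lP)(\ba-z\one)$. This integer polynomial has leading term $\pm dz^{n-l}$, and its coefficient of $z^{n-l-i}$ is $O(q^i)$. Solving a triangular system gives
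\[
sQ=\sum_{l=1}^n2^{l-1}N_lP_l,\qquad N_l=O(sq^{l-1}),
\]
and the $N_l$ are integers because $s$ is sufficiently divisible.

Given integers $w_1,\dots,w_l$, consider the $2^{l-1}$ vectors $\ba+\sum_{i\le l}\pm w_i\be_i$ with an even number of minus signs. Since $P$ is affine in each variable, this block contributes exactly $2^{l-1}w_1\cdots w_lP_l$ to the left side of \eqref{tune}. Let $b=\lfloor q^{1-1/(2n)}\rfloor$. For large $q$ we have $|N_l|<b^l$. Expansion in base $b$ writes $N_l$ as a sum of $l$ products $w_1\cdots w_l$ with $|w_i|\le b$. The corresponding blocks use at most $n2^n$ vectors in all, and we may assume $s\ge n2^n$. Take the remaining $\ba_\alpha$ equal to $\ba$.
\end{proof}

Let $F$ be the absolute Frobenius of $Y$. As $k$ is perfect, we suppress Frobenius twists of scalars. Put
\[
T(\ba,\ba')=\operatorname{Hom}\bigl(F^e_*\cO(\ba),F^e_*\cO(\ba')\bigr).
\]
Its elements are the maps of sheaves $\cO(\ba)\to\cO(\ba')$ that are linear over $q$-th powers, so they act on cohomology.

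Call $(\ba,\ba')$ a \emph{test pair} if $\ba\approx q(\bxi-j\one)$ and $\ba'\approx q(\bxi'-j\one)$ for some $1\le j\le n$. For large $q$, every integer vector that is coordinatewise within $q/3$ of the box between $\ba$ and $\ba'$ is admissible, and exactly its first $j-1$ coordinates are negative. For a test pair we abbreviate $M=M(\ba)$, $M'=M(\ba')$ and $T=T(\ba,\ba')$. Then $\dim M$ has order $q^n$, and $\dim M'/\dim M\to\lambda$ as $q\to\infty$, by \eqref{pencil}.

\subsection{Differential operators}

The aim of this subsection is to show that every single class generates a subspace of positive density. We adapt Joseph's proof of Bernstein's inequality; see \cite[Chapter 9]{Co}.

Let $\widetilde Y$ be the variety of pairs $(v,z)$, with $v$ in the punctured affine cone over $X$ and $z\in(\mathbb A^2\setminus0)^n$, such that $\Lambda v=z_1\cdots z_n$. It is a $\mathbb G_m^n$-torsor over $Y$. So it is smooth of dimension $2n$, and $H^i(\widetilde Y,\cO)=\bigoplus_{\ba}H^i(Y,\cO(\ba))$.

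A \emph{chart} consists of functions $t_1,\dots,t_{2n}$, chosen among the coordinates of $v$ and $z$, and a nonzero function $h$ of degree $(c+3n)\one$ that is everywhere locally divisible by their Jacobian. Every point lies in $\{h\ne0\}$ for some chart. Indeed, choose the $t_i$ to be \'etale coordinates at the point. Then $dt_1\wedge\dots\wedge dt_{2n}$ is a section of $\omega_Y(\sum\deg t_i)$, and $\omega_Y$ is the pullback of $\omega_X((n-1)H)$. Multiply it by a section of $\omega_X^{-1}(c_0H)$ and by a monomial in the $x_i,y_i$, both nonzero at the point. Since $h^0(\cO((c+3n)\one))=O(1)$, we can select $O(1)$ charts whose functions $h$ have no common zero.

For a chart, let $\partial^{(\beta)}$ be the Hasse derivatives with respect to $t$ on $\{h\ne0\}$. They are homogeneous for the torus action. For an integer $\kappa\ge1$, let $B$ be the span of the linearly independent operators $t^\alpha\partial^{(\beta)}$ with $|\alpha|,|\beta|\le\kappa$. A product of vector spaces will mean the span of the products.

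\begin{lemma}\label{weyl}
\begin{enumerate}
\item For all $m\in\bZ$, we have $\partial^{(\beta)}(h^m\cO_{\widetilde Y})\subset h^{m-2|\beta|}\cO_{\widetilde Y}$.
\item For every nonzero $D\in B$, we have $1\in BDB$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Near any point of $\widetilde Y$, choose \'etale coordinates $\zeta$, and let $f\mapsto f(\zeta+U)\in\cO[[U]]$ be the Taylor homomorphism. Put $S=t(\zeta+U)-t(\zeta)=JU+\cdots$, where $J$ is the Jacobian matrix. Then $\partial^{(\beta)}f$ is the coefficient of $S^\beta$ in $f(\zeta+U)$.

The matrix $hJ^{-1}$ is regular. After substituting $U=hU'$ and $S=h^2S'$, the equation for $S$ becomes
\[
hJ^{-1}S'=U'+(\text{terms of order at least two in $U'$, with regular coefficients}).
\]
So $U'$ has entries in $(S')\cO[[S']]$. Hence $f(\zeta+U)\in\cO[[S']]$ for regular $f$, and $h(\zeta+U)$ is $h$ times a unit of $\cO[[S']]$. This proves (1).

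(2) Write $D=\sum g_\beta(t)\partial^{(\beta)}$, and choose $\beta$ of maximal length with $g=g_\beta\ne0$. Taking $\beta_i$ commutators with each $t_i$ turns $D$ into $g$. Let $t^\alpha$ be a monomial of top degree in $g$. The operator
\[
\sum_{\gamma\le\alpha}(-1)^{|\gamma|}\,\partial^{(\alpha-\gamma)}\circ g\circ\partial^{(\gamma)}
\]
is multiplication by the nonzero constant $\partial^{(\alpha)}(g)$. By the Leibniz rule, the factors that now stand on either side of $D$ belong to $B$.
\end{proof}

\begin{proposition}\label{bernstein}
There is a constant $\eta_0>0$ such that, for large $q$ and every test pair,
\[
\dim Tu\ge\eta_0q^n\quad(0\ne u\in M),\qquad \dim wT\ge\eta_0q^n\quad(0\ne w\in M'^*).
\]
\end{proposition}

\begin{proof}
Let $\kappa=\lfloor\epsilon q\rfloor$, where $\epsilon>0$ is a small constant. By Lemma \ref{koszul}, there is a chart with $h^{6\kappa}u\ne0$. For $i=1,2,3$ put $B_i=h^{2i\kappa}Bh^{-2(i-1)\kappa}$. By Lemma \ref{weyl}, these spaces consist of global differential operators on $\widetilde Y$, and
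\begin{equation}\label{simple}
h^{6\kappa}\in B_3DB_1\qquad\text{for all }0\ne D\in B_2 .
\end{equation}
They act on $H^{j-1}(\widetilde Y,\cO)$, and \eqref{simple} shows that $B_2\to\operatorname{Hom}(B_1u,B_2B_1u)$ is injective. As $\dim B_2=\binom{\kappa+2n}{2n}^2$, one of the spaces $B_1u$ and $B_2B_1u$ has dimension at least $\kappa^{2n}/(2n)!$.

Both spaces are graded, in degrees $\ba+\bb$ with $\bb=O(\kappa)$, and there are $O(\kappa^n)$ such degrees. Operators of order at most $2\kappa<q$ are linear over $q$-th powers. Hence, for some such $\bb$, the space $T(\ba,\ba+\bb)u$ has dimension at least a positive constant times $q^n$.

For small $\epsilon$, the coordinates $m_i$ of $\ba'-\ba-\bb$ lie between $1$ and $q/9$. Apply Lemma \ref{koszul} to the pairs $(x_i^{m_i},y_i^{m_i})$ in turn. It shows that $2^n$ monomials jointly embed $M(\ba+\bb)$ in $(M')^{2^n}$. Therefore $\dim Tu\ge2^{-n}\dim T(\ba,\ba+\bb)u$.

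For $w$, use the surjections in Lemma \ref{koszul}. There is a chart with $wh^{6\kappa}\ne0$, and \eqref{simple} embeds $B_2$ in $\operatorname{Hom}(wB_3,wB_3B_2)$. As before, some space $wT(\ba'-\bb,\ba')$ has dimension at least a positive constant times $q^n$. Compose with the surjection $M^{2^n}\to M(\ba'-\bb)$ given by monomials.
\end{proof}

\subsection{Construction of the bundle}

\begin{proposition}\label{expand}
There are constants $\eta>0$ and $g\geq1$ such that the following holds for large $q$ and every test pair. If $0\ne U\subset M$ is a subspace with $TU\ne M'$, then there are $u_1,\dots,u_g\in U$ with
\[
\frac{\dim(Tu_1+\dots+Tu_g)}{\dim M'}\ge\frac{\dim U}{\dim M}+\eta .
\]
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $q\to\infty$, $g\to\infty$ and $\eta\to0$. The variety and the characteristic may vary along it. We may assume that $j$ is constant and that $\dim U/\dim M\to\sigma$. A nonzero functional $w$ kills $TU$, so $wT\subset U^\perp$, and Proposition \ref{bernstein} gives $\sigma<1$. The same proposition gives $\sigma>0$, since otherwise one nonzero element of $U$ would suffice.

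Normalize an exponent in $\Box(\ba)$ to the point
\[
\bigl(\nu_1/a_1,\dots,\nu_{n-1}/a_{n-1},\nu_n/(da_n)\bigr)\in[0,1]^n,
\]
and do likewise for $\ba'$. After passing to a subsequence, the sets of normalized exponents of $U$ converge in the Hausdorff metric to a compact set $K$. Since $\dim M-\#\Box(\ba)=O(q^{n-1})$, Lemma \ref{exponents}(1) shows that every neighbourhood of $K$ has volume at least $\sigma$. So $\vol K\ge\sigma$.

For $z\in[0,1]^n$, consider the open box
\[
N(z)=\{z'\in(0,1)^n:\ 0<(\xi_i'-j)z_i'-(\xi_i-j)z_i<\xi_i'-\xi_i\ \text{ for all }i\}.
\]
It contains $z$ if $z\in(0,1)^n$. Thus the open set $N=\bigcup_{z\in K}N(z)$ contains the nonempty set $K^\circ=K\cap(0,1)^n$. If $K^\circ=(0,1)^n$, then $\vol N=1$. Otherwise $K^\circ$ is not open, by connectedness, so $N\setminus K$ is a nonempty open set. In both cases $\vol N>\sigma$. Choose finitely many points $z^{(1)},\dots,z^{(m)}\in K$ and compact sets $N_i\subset N(z^{(i)})$, each a finite union of boxes, with $\vol\bigcup N_i>\sigma$.

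Take $u_i\in U$ whose normalized exponents converge to $z^{(i)}$. Far out in the sequence, each exponent of $M'$ whose normalization lies in $N_i$ differs from the exponent of $u_i$ by an element of $\Box(\ba'-\ba)$. By Lemma \ref{exponents}(2), it is the exponent of an element of $M(\ba'-\ba)u_i\subset Tu_i$. Hence
\[
\liminf\frac{\dim\sum_{i\le m}Tu_i}{\dim M'}\ge\vol\bigcup N_i>\sigma,
\]
a contradiction.
\end{proof}

We finish with an incidence count of the kind used for acyclic bundles in \cite[\S4.1]{Pi}.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Fix $s$ as in Lemma \ref{numerics}, with $s'\ge g/\eta$. For large $q$, take the vectors of that lemma and a general map
\[
\phi:\bigoplus_{\alpha=1}^sF^e_*\cO(\ba_\alpha)\longrightarrow\bigl(F^e_*\cO(\ba')\bigr)^{\oplus s'} .
\]
It is generically surjective, since this holds for a diagonal matrix of nonzero sections. We claim that its twist by $\cO(-j\one)$ is bijective on cohomology for $1\le j\le n$. These are open conditions, so we may treat each $j$ separately.

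Put $M_\alpha=M(\ba_\alpha-jq\one)$, $M'=M(\ba'-jq\one)$ and $T_\alpha=T(\ba_\alpha-jq\one,\ba'-jq\one)$. By the projection formula, the map on cohomology is a general matrix $\bigoplus M_\alpha\to(M')^{s'}$ whose column $\alpha$ has entries in $T_\alpha$. By Lemma \ref{numerics}, source and target have the same dimension $L$. For a nonzero $w=(w_1,\dots,w_{s'})\in(M'^*)^{s'}$, put
\[
U_\alpha(w)=\{u\in M_\alpha:\ w_i(T_\alpha u)=0\text{ for all }i\}.
\]
Stratify the nonzero $w$ by the dimensions of these spaces. On a given stratum let $\sigma=\max_\alpha\dim U_\alpha(w)/\dim M_\alpha$. The equation $w\phi=0$ imposes
\[
\sum_\alpha\bigl(\dim M_\alpha-\dim U_\alpha(w)\bigr)\ge(1-\sigma)L
\]
independent linear conditions on $\phi$.

On the other hand, the stratum has dimension at most $(1-\sigma)L$. This is clear if $\sigma=0$. Otherwise choose $\alpha$ attaining the maximum, and apply Proposition \ref{expand} to $U_\alpha(w)$. It gives $u_1,\dots,u_g\in M_\alpha$ such that $\sum_l T_\alpha u_l$ has dimension at least $(\sigma+\eta)\dim M'$ and is killed by every $w_i$. Choosing first the $u_l$ and then $w$, we bound the dimension of the stratum by
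\[
g\dim M_\alpha+(1-\sigma-\eta)L\le(1-\sigma)L .
\]
Here we used $\dim M_\alpha\le\dim M'$ and $g\le\eta s'$. The strata are stable under scaling. So the pairs $(\phi,[w])$ with $w\phi=0$ form a set of smaller dimension than the space of all $\phi$. This proves the claim.

Let $\mathcal K$ be the direct image on $\bP^n$ of the two-term complex $\phi$. Then $R\Gamma(\mathcal K(-j))=0$ for $1\le j\le n$. Beilinson's resolution of the diagonal gives $\mathcal K\cong R\Gamma(\mathcal K)\otimes\cO_{\bP^n}$. Thus, if $E$ is the direct image of $\ker\phi$ on $X$, the sheaf $\pi_*E$ is a trivial bundle. It follows that $E$ is maximal Cohen--Macaulay, hence locally free, and that $E$ is Ulrich. Its rank is $Rq^n$, with $R=n!(s-s')$. Finally, the least $q=p^e\ge q_0$ with $e\ge1$ is at most $q_0p$.
\end{proof}

\section{Bogomolov inequalities depending on the rank}\label{ineq}

Let $X$, $H$ and $\tau$ be as in Theorem \ref{bog}. In this section we bound the instability of the Frobenius pullback of a semistable sheaf in terms of its rank. The instability is governed by $n$ commuting nilpotent operators. Each of them contributes at most $\tau^2p^2/12$ to the variance of the slopes. When the rank is small compared with $p^{\ell+1}$, essentially only $\ell$ of them contribute.

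\subsection{Semistability and restriction}

We normalize slopes as $\mu(G)=c_1(G)H^{n-1}/(\rk G\cdot H^n)$. Let $G$ have rank $r$ and a filtration with torsion-free factors $G_i$ of ranks $r_i$. Additivity of the Chern character and the Hodge index theorem give
\begin{equation}\label{hodge}
\delta(G)\le\sum_i\frac{r_i}r\Bigl(\delta(G_i)+\bigl(\mu(G_i)-\mu(G)\bigr)^2\Bigr).
\end{equation}
Let $\Var(G)$ be the sum $\sum\frac{r_i}{r}(\mu(G_i)-\mu(G))^2$ for the Harder--Narasimhan (HN) filtration. Let $\beta_r$ be the supremum of $\delta$ over semistable torsion-free sheaves of rank at most $r$. It is finite by Langer's theorem \cite[\S3]{La1}. By \eqref{hodge},
\begin{equation}\label{betavar}
\delta(G)\le\beta_r+\Var(G).
\end{equation}

Let $\mathcal M$ be a vector bundle. An \emph{$\mathcal M$-pair} is a torsion-free sheaf $V$ with a map $\theta:V\to V\otimes\mathcal M$. Stability, semistability and HN filtrations of pairs are defined using $\theta$-invariant subsheaves. By Galois descent of the HN filtration, a semistable pair on a curve stays semistable on every finite separable cover. The next lemma and its proof follow Langer \cite[\S5]{La1}, \cite{La3}.

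\begin{lemma}\label{restrict}
Let $V$ be a semistable $\mathcal M$-pair on a smooth polarized variety of dimension at least two. For $m\gg0$ and general $D\in|mH|$, the $\mathcal M|_D$-pair $V|_D$ is semistable.
\end{lemma}

\begin{proof}
Using a Jordan--H\"older filtration, we may assume that $V$ is stable, of rank $r$ and slope $\mu$. Embed $\mathcal M$ in a sum of copies of $\cO(bH)$. In a semistable pair, consecutive HN slopes of the underlying sheaf differ by at most $b$, since a larger gap gives an invariant step. So \eqref{betavar} bounds $\delta$ by a constant $B$ on semistable pairs of rank at most $r$.

Suppose that $V|_D$ has a torsion-free quotient pair $Q$ of rank $\varrho$, with $0<\varrho<r$ and $\mu(Q)\le\mu(V|_D)$. The pair $V'=\ker(V\to Q)$ has slope $\mu-\varrho m/r$, and
\[
\Delta(V')=\Delta(V)-\varrho(r-\varrho)D^2+2\bigl(rc_1(Q)-\varrho\,c_1(V)D\bigr),
\]
where $c_1(Q)$ is a cycle on $D$. Hence $\delta(V')\ge\delta(V)+\varrho(r-\varrho)m^2/r^2$.

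Since $V(-D)\subset V'\subset V$ and $V$ is stable, the HN slopes $\mu_i$ of the pair $V'$ lie in $[\mu-m+\epsilon,\mu-\epsilon]$, where $\epsilon=1/(r^2H^n)$. Their variance is
\[
\frac{\varrho(r-\varrho)m^2}{r^2}-\sum_i\frac{r_i}r(\mu-\mu_i)(\mu_i-\mu+m).
\]
So \eqref{hodge} gives $\delta(V)\le B-\epsilon(m-\epsilon)$, which fails for large $m$.
\end{proof}

The next construction is a variant of one of Lange and Stuhler \cite{LS}.

\begin{lemma}\label{cover}
Let $G$ be an ample bundle of rank $n$ on a smooth projective curve over $k$. On some finite separable cover, $G$ has $n$ global sections that span its generic fibre.
\end{lemma}

\begin{proof}
By ampleness, $\mu_{\min}(F^{e*}G)\to\infty$. So for large $e$ there is a generically invertible map $\psi:G\to F^{e*}G$. The equation $F^{e*}s=\psi(s)$ reads locally $s_i^{p^e}=\sum\psi_{ij}s_j$. It defines a subscheme of the total space of $G$ that is finite and generically \'etale over the curve. Over a finite separable extension of the function field, its points form an $\mathbb F_{p^e}$-vector space of dimension $n$. A basis of this space is linearly independent over the extension, because it consists of fixed vectors of the semilinear map $\psi^{-1}\circ F^{e*}$. By finiteness, these rational sections are regular on the corresponding smooth cover.
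\end{proof}

\subsection{Commuting operators}

For $0\le\ell<n$ put
\[
m_\ell=(n-\ell)\bigl(2(\ell+1)\lfloor r^{1/(\ell+1)}\rfloor-1\bigr),\qquad\text{so that}\qquad m_\ell+1\le2n^2r^{1/(\ell+1)} .
\]
Put $m_n=0$.

\begin{lemma}\label{noether}
Let $x_1,\dots,x_n$ be commuting endomorphisms of a vector space $W$ of dimension $r\geq1$ over a field $K\supset k$, and let $0\le\ell\le n$. After a $k$-linear change of the $x_i$, the algebra $K[x_1,\dots,x_n]\subset\operatorname{End}W$ is generated as a $K[x_1,\dots,x_\ell]$-module by monomials of degree at most $m_\ell$.
\end{lemma}

\begin{proof}
We may assume $\ell<n$. Let $S_0$ be the space of polynomials in $\ell+1$ variables of degree at most $\lfloor r^{1/(\ell+1)}\rfloor$ in each variable. Then $\dim S_0>r$, and $S_0$ acts on $W$ through $x_1,\dots,x_{\ell+1}$. Consider pairs of subspaces $S\subset S_0$ and $U\subset W$ with
\[
SU=0,\qquad\dim S+\dim U=\dim S_0 .
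\]
The pair $(S_0,0)$ is one. Choose such a pair with $\dim U$ maximal, and note that $S\ne0$. For $v\in W$ put $S'=\{f\in S:fv\in U\}$ and $U'=U+Sv$. The sum of the dimensions is unchanged, and $S'U'=SS'v\subset SU=0$. By maximality, $Sv\subset U$. Hence $f^2$ annihilates $W$ for every $f\in S$.

So $x_1,\dots,x_{\ell+1}$ always satisfy a nonzero relation of degree at most $2(\ell+1)\lfloor r^{1/(\ell+1)}\rfloor$. For $i=n,n-1,\dots,\ell+1$ in turn, take such a relation and make it monic in $x_i$ by a general $k$-linear change of $x_1,\dots,x_i$. The earlier relations stay monic. Division by these $n-\ell$ relations gives the result.
\end{proof}

\begin{proposition}\label{curve}
Let $V$ be a bundle of rank $r$ on a smooth projective curve over $k$, and let $A$ be a line bundle of degree $a>0$. Let $x_1,\dots,x_n:V\to V\otimes A$ commute and satisfy $x_i^p=0$. Suppose that they make $V$ a semistable pair. Then, with slopes defined as degree divided by rank,
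\[
\mu_{\min}(V)\ge\mu(V)-npa,\qquad \Var(V)\le a^2\Bigl(\ell\,\frac{p^2-1}{12}+np\,m_\ell\Bigr)\quad(0\le\ell\le n).
\]
\end{proposition}

\begin{proof}
Let $V\to Q$ be the last HN quotient of the bundle $V$. The monomials $x^\alpha$ with all $\alpha_i<p$ give a map $V\to\bigoplus_\alpha Q\otimes A^{|\alpha|}$ with invariant kernel. Its image has slope at least $\mu(V)$ and at most $\mu(Q)+npa$. This proves the first inequality.

For the second, replace $\deg G$ by $\deg G-\mu(V)\rk G$ throughout, so that $\deg V=0$. Identify subbundles of $V$ with subspaces of its generic fibre $W$. Choose the $x_i$ as in Lemma \ref{noether}; linear changes preserve the equations $x_i^p=0$. Let $\mathcal R\subset\operatorname{End}W$ be the algebra that they generate.

\smallskip\noindent\emph{Step 1: for every subspace $U\subset W$,}
\begin{equation}\label{almost}
\deg U\le npa\,\dim(\mathcal RU/U).
\end{equation}
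The HN factors $Q$ of the pair $\mathcal RU$ have $\mu(Q)\le0$. The induced filtration of $\mathcal RU/U$ has factors $Q'$ that are quotients of the $Q$. The first inequality, applied to $Q$, gives
\[
\deg Q'\ge(\mu(Q)-npa)\rk Q'\ge\deg Q-npa\rk Q' .
\]
Summing over the factors gives \eqref{almost}.

\smallskip\noindent\emph{Step 2: sums of filtrations.}
Consider decreasing filtrations $\cF=(\cF^t)_{t\in\mathbb R}$ of $W$ obtained by giving real weights to a basis, where $\cF^t$ is spanned by the vectors of weight at least $t$. Put
\[
\deg\cF=\int_{\mathbb R}\deg\cF^t\,dt=\sum_tt\deg\gr^t_{\cF},\qquad(\cF+\cG)^t=\sum_s\cF^s\cap\cG^{t-s}.
\]
Any two filtrations have a common adapted basis, and in it the weights add. Write $a\cF$ for the filtration with all weights multiplied by $a$. An operator $x$ has \emph{weight $\ge w$} on $\cF$ if $x\cF^t\subset\cF^{t+w}$ for all $t$. These lower bounds add under sums of filtrations. Moreover,
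\begin{equation}\label{super}
\deg(\cF+\cG)\ge\deg\cF+\deg\cG .
\end{equation}
This is the concavity of the Lov\'asz extension \cite{Lv}, and we recall the argument. Order a common basis $v_1,\dots,v_r$ by decreasing weight for $\cF+\cG$, and put $d_i=\deg\langle v_1,\dots,v_i\rangle-\deg\langle v_1,\dots,v_{i-1}\rangle$. The inequality $\deg(U+U')+\deg(U\cap U')\ge\deg U+\deg U'$ gives $\deg\langle v_i:i\in I\rangle\le\sum_{i\in I}d_i$ for each $I$. Hence the filtration with weights $w_i$ has degree at most $\sum w_id_i$, and equality holds for $\cF+\cG$. This proves \eqref{super}.

\smallskip\noindent\emph{Step 3: monodromy filtrations.}
On each Jordan block $v,x_iv,\dots,x_i^{l-1}v$ of $x_i$, give $x_i^jv$ the weight $j-(l-1)/2$. The resulting filtration is
\[
\cW_i^t=\sum_{j-j'\ge2t}\operatorname{im}x_i^j\cap\ker x_i^{j'+1}.
\]
So all our operators have weight $\ge0$ on $\cW_i$, and $x_i$ has weight $\ge1$. For $t>0$, the map $x_i^{2t}:\gr^{-t}\to\gr^t\otimes A^{2t}$ is generically bijective. Thus $\deg\gr^t-\deg\gr^{-t}\ge-2ta\rk\gr^t$. The blocks have size at most $p$, so
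\begin{equation}\label{monodromy}
\deg\cW_i\ge-a\sum_tt^2\rk\gr^t\ge-ar\,\frac{p^2-1}{12}.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Let $\cF$ be the HN filtration of the bundle $V$, with the slopes as weights. Then $\deg\cF=r\Var(V)$, and each $x_i$ has weight $\ge-a$ on $\cF$. Put $\cG=\cF+a\cW_1+\dots+a\cW_\ell$, bracketed from the left. By \eqref{super} and \eqref{monodromy},
\[
\deg\cG\ge r\Var(V)-\ell a^2r\,\frac{p^2-1}{12}.
\]
On $\cG$, the operators $x_1,\dots,x_\ell$ have weight $\ge0$ and the others have weight $\ge-a$. Lemma \ref{noether} therefore gives $\mathcal R\cG^t\subset\cG^{t-am_\ell}$. By \eqref{almost},
\[
\deg\cG\le npa\int_{\mathbb R}\bigl(\dim\cG^{t-am_\ell}-\dim\cG^t\bigr)dt=npa^2m_\ell\,r .
\]
Comparing the two estimates finishes the proof.
\end{proof}

Call a Higgs sheaf $(V,\theta)$ on $X$ \emph{$p$-nilpotent} if $\theta_v^p=0$ for every local vector field $v$.

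\begin{cor}\label{higgs}
A semistable $p$-nilpotent Higgs sheaf $V$ of rank $r$ on $X$ satisfies
\[
\mu_{\min}(V)\ge\mu(V)-np\tau,\qquad\Var(V)\le\tau^2\Bigl(\ell\,\frac{p^2-1}{12}+np\,m_\ell\Bigr)\quad(0\le\ell\le n).
\]
\end{cor}

\begin{proof}
Ampleness is open in proper families and is insensitive to nilpotents. So in \eqref{star} we may replace $D_1,\dots,D_{n-1}$, one after another, by general members of $|N_iD_i|$ with $N_i$ arbitrarily large. Apply Lemma \ref{restrict} at each stage, both to the $\Omega_X$-pair $V$ and to the HN factors of its underlying sheaf. We obtain a smooth curve $C$ on which $T_X\langle\tau H\rangle$ is ample, $V$ is a semistable $\Omega_X|_C$-pair, and the normalized HN slopes of $V$ are unchanged.

These properties persist on separable covers. On such a cover $C'$, choose a line bundle $A$ of degree $\tau\deg(H|_{C'})$. By Lemma \ref{cover}, we may assume that $n$ sections of $T_X|_{C'}\otimes A$ span its generic fibre. Contracting them with $\theta$ gives operators $x_i$ as in Proposition \ref{curve}. Apply that proposition and divide all slopes by $\deg(H|_{C'})$.
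\end{proof}

\subsection{Frobenius pullbacks of semistable sheaves}

We use Simpson's filtration in the form proved by Langer \cite[Theorem 5.5]{La2}. It says that a slope semistable torsion-free sheaf with integrable connection has a Griffiths transverse filtration whose associated graded Higgs sheaf is torsion-free and slope semistable.

\begin{proof}[Proof of Theorem \ref{bog}(1)]
By Cartier descent, $F^*E$ with its canonical connection is semistable. Let $V$ be the graded Higgs sheaf given by Simpson's filtration. It is $p$-nilpotent, because $\nabla_{\partial}^p=0$ for coordinate vector fields $\partial$. Also $\delta(V)=p^2\delta(E)$. By \eqref{betavar} and Corollary \ref{higgs},
\begin{equation}\label{recursion}
p^2\delta(E)\le\beta_r+\tau^2\Bigl(\ell\,\frac{p^2-1}{12}+np\,m_\ell\Bigr)\qquad(0\le\ell\le n).
\end{equation}
Take $\ell=n$ and pass to the supremum over all $E$ of rank at most $r$. Since $\beta_r$ is finite, we get
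\begin{equation}\label{beta}
\beta_r\le n\tau^2/12 .
\end{equation}
For $\ell<n$, the inequality \eqref{recursion} now gives $\delta(E)\le\tau^2\bigl(\ell/12+n(m_\ell+1)/p\bigr)$, as required.
\end{proof}

For part (2) we use the inverse Cartier transform $C^{-1}$ of Ogus and Vologodsky \cite[Theorem 2.8]{OV}. Given a lifting to $W_2(k)$, it is an equivalence from Higgs sheaves killed by all products of $p$ vector fields to sheaves with integrable connection whose $p$-curvature has the same property. The sheaf $C^{-1}Q$ is locally isomorphic to $F^*Q$ and has the same class in $K$-theory. In particular $C^{-1}$ preserves slope semistability; see also \cite{La3}.

\begin{proof}[Proof of Theorem \ref{bog}(2)]
Put $m=m_1<2n^2\sqrt r$ and $b=np\tau$. By \eqref{beta}, we may assume that $r\le p^2$ and $m<p$. Let $V$ be as in the previous proof, and measure slopes relative to $\mu(V)$.

Let $V_1$ be the saturation of the image of $T_X^{\otimes p}\otimes V\to V$. It is generically generated by copies of $V(-p\tau H)$, so $\mu_{\min}(V_1)\ge-2b$ by Corollary \ref{higgs}. Apply Lemma \ref{noether} with $\ell=1$ at the generic point of $X$. The algebra generated by $\theta$ is graded, so every monomial of degree $p$ is a multiple of $x_1^{p-m}$. The Jordan blocks of $x_1$ have size at most $p$. Hence $\rk V_1\le mr/p$.

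Let $V_2/V_1$ be the step of the Higgs HN filtration of $V/V_1$ formed by the factors of slope greater than $2b$. Since $V_2$ has degree at most zero, $\rk V_2\le2\rk V_1\le2mr/p$. Refine $V_2\subset V$ by the Higgs HN filtrations of $V_2$ and $V/V_2$. The slopes $\mu_i$ of the factors lie in $[-2b,0]$ and $[0,2b]$ respectively, and $\sum r_i\mu_i=0$. Therefore
\[
\sum\frac{r_i}r\mu_i^2\le\frac{2b}{r}\sum r_i|\mu_i|\le\frac{8b^2\rk V_2}{r}\le\frac{16b^2m}p .
\]

Each factor of $V_2$ has $\delta\le b^2$, by \eqref{betavar}, \eqref{beta} and Corollary \ref{higgs}. A factor $Q$ of $V/V_2$ is killed by all products of $p$ vector fields, so $C^{-1}Q$ is a semistable sheaf with connection. Consecutive HN slopes of its underlying sheaf differ by at most $\tau$, because $\Omega_X$ embeds in a sum of copies of $\cO(\tau H)$. Thus $p^2\delta(Q)=\delta(C^{-1}Q)\le(n+r^2)\tau^2$. Now \eqref{hodge} gives
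\[
\delta(E)=\frac{\delta(V)}{p^2}\le\frac{18n^2\tau^2m}{p}+\frac{(n+r^2)\tau^2}{p^4}\le37n^4\tau^2\frac{\sqrt r}p .\qedhere
\]
\end{proof}

\section{Lower bounds for the rank of Ulrich bundles}\label{lower}

In this section we apply Theorem \ref{bog} to Ulrich bundles. We use the same definition of an Ulrich bundle when $H$ is only ample and globally generated. The following computation underlies \eqref{obstruction}; see \cite{An,Lo}.

\begin{lemma}\label{rr}
Let $X$ be smooth and projective of dimension $n\ge2$, and let $H$ be ample and globally generated. Every Ulrich bundle $E$ is slope semistable and satisfies
\[
12\,\delta(E)\ge\frac{(K_X^2-2c_2(X))H^{n-2}}{H^n}-(n+1).
\]
\end{lemma}

\begin{proof}
Choose a finite map $\pi:X\to\bP^n$ given by sections of $H$. Then $\pi_*E$ is trivial. By Riemann--Roch, $\mu(\pi_*G)-\mu(G)$ does not depend on the torsion-free sheaf $G$. So $E$ is semistable.

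Let $r=\rk E$, $\zeta=c_1(E)/r-(K_X+(n+1)H)/2$ and $u=t+(n+1)/2$. The Ulrich condition gives
\[
\frac{\chi(E(tH))}r=H^n\binom{t+n}n=\frac{H^n}{n!}\Bigl(u^n-\frac{n(n^2-1)}{24}u^{n-2}+\cdots\Bigr).
\]
Comparison with Riemann--Roch yields $\zeta H^{n-1}=0$ and
\[
\Bigl(\zeta^2-\frac{\Delta(E)}{r^2}-\frac{K_X^2-2c_2(X)}{12}\Bigr)H^{n-2}=-\frac{n+1}{12}H^n .
\]
By the Hodge index theorem, $\zeta^2H^{n-2}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Choose an integer $\tau>0$ such that $T_X(\tau H)$ is ample and globally generated. Take a model over a smooth $\bZ$-algebra such that these properties hold on every fibre. The reductions then lift to $W_2(k)$. By \eqref{obstruction} and Lemma \ref{rr}, their Ulrich bundles have $\delta(E)\ge\gamma$ for a fixed $\gamma>0$. Theorem \ref{bog}(2) gives $\rk E\ge(\gamma/37n^4\tau^2)^2p^2$. The upper bound for $n=2$ is Theorem \ref{main}(1).
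\end{proof}

\subsection{Polarizations on ball quotients}

To apply Theorem \ref{bog}(1) with $\ell=n-1$, we need the right side of Lemma \ref{rr} to exceed $(n-1)\tau^2$. For a smooth complex projective $n$-fold $X$ and an ample rational class $h$, put
\[
I(X,h)=\frac{(K_X^2-2c_2(X))h^{n-2}}{h^n}-(n-1)\,\mu^h_{\max}(\Omega_X)^2,
\]
with slopes normalized as in Section \ref{ineq}. This number is invariant under finite \'etale pullback, and $I(X,th)=t^{-2}I(X,h)$.

By Kazhdan's theorem \cite{Ka}, \cite[Chapter VIII]{BW}, there is a torsion-free cocompact arithmetic lattice $\Gamma\subset\mathrm{PU}(n,1)$ such that the ball quotient $X_0=\Gamma\backslash\mathbb B^n$ has $b_1(X_0)>0$. As $\Gamma$ is arithmetic, its commensurator is dense in $\mathrm{PU}(n,1)$. The class $K=K_{X_0}$ is ample. The bundle $\Omega_{X_0}$ is $K$-semistable, because $X_0$ is K\"ahler--Einstein. By Hirzebruch proportionality, $2(n+1)c_2=nK^2$. Hence
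\begin{equation}\label{margin}
I(X_0,K)=\frac1{n+1}-\frac{n-1}{n^2}=\frac1{n^2(n+1)}>0 .
\end{equation}

We now find a globally generated divisor, on a cover of $X_0$, that is close to a small multiple of $K$. Translates of Albanese classes play a related role in the work of Stover and Toledo \cite{ST} on the divisibility of $K$ in finite covers.

\begin{proposition}\label{ball}
There are a connected finite \'etale cover $X\to X_0$ and an ample, globally generated divisor $H$ on $X$ with $I(X,H)>n+1$.
\end{proposition}

\begin{proof}
\emph{Step 1: $I(X_0,h)>0$ for all $h$ near $K$.}
Embed $\Omega_{X_0}$ in a sum of copies of $\cO(L)$. For a nonzero subsheaf $G\subset\Omega_{X_0}$, the class $L-c_1(G)/\rk G$ is $\mathbb Q$-effective. If $h-(1-\epsilon)K$ is ample, then
\[
\Bigl(L-\frac{c_1(G)}{\rk G}\Bigr)h^{n-1}\ge(1-\epsilon)^{n-1}\Bigl(LK^{n-1}-\frac{K^n}n\Bigr).
\]
So $\limsup_{h\to K}\mu^h_{\max}(\Omega_{X_0})\le1/n$. Since $\mu^h_{\max}(\Omega_{X_0})>0$, the assertion follows from \eqref{margin}.

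\smallskip\noindent\emph{Step 2: approximation by classes from abelian varieties.}
Let $\mathcal H$ be the space of real harmonic $(1,1)$-forms on $\mathbb B^n$ that are invariant under some subgroup $\Gamma'\subset\Gamma$ of finite index. Give it the $L^2$ inner product normalized by volume. The commensurator acts on $\mathcal H$ by isometries. Let $\mathcal P\subset\mathcal H$ consist of the classes $t\,\alpha^*\Theta$, where $t\in\mathbb Q_{>0}$, $\alpha$ is a morphism from some $\Gamma'\backslash\mathbb B^n$ to an abelian variety, and $\Theta$ is very ample. The set $\mathcal P$ is stable under the commensurator. It is also stable under sums, as one sees by taking products of abelian varieties.

The Albanese map gives $v_0\in\mathcal P$ with $\langle v_0,K\rangle>0$. In the Hilbert completion of $\mathcal H$, let $v$ be the element of least norm in the closed convex hull of the orbit of $v_0$. It is fixed by the commensurator, and $\langle v,K\rangle=\langle v_0,K\rangle$. Choose $v_i\in\mathcal P$ converging to $v$. Averaging $v_i$ over its finite $\Gamma$-orbit does not increase its distance to $v$. So we may take $v_i\in\mathcal P\cap H^{1,1}(X_0,\mathbb R)$. The last space has finite dimension, so $v$ is a smooth form. By density of the commensurator, $v$ is $\mathrm{PU}(n,1)$-invariant. It is therefore a positive multiple of $K$.

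\smallskip\noindent\emph{Step 3: scaling.}
For large $i$, the class $v_i$ is rational and ample, and $I(X_0,v_i)>0$ by Step 1. Thus there are a finite \'etale cover $X_1$, a morphism $\alpha:X_1\to A$ to an abelian variety, and a very ample $\Theta$ such that $\alpha^*\Theta$ is ample and $I(X_1,\alpha^*\Theta)>0$. Let $X$ be a connected component of the pullback of $X_1$ along multiplication by $m$ on $A$. Let $H$ be the pullback of $\Theta$ by the resulting map $X\to A$. It is globally generated, and $m^2H$ is numerically equivalent to the pullback of $\alpha^*\Theta$. So $H$ is ample and $I(X,H)=m^4I(X_1,\alpha^*\Theta)$. Take $m$ large.
\end{proof}

\subsection{Passage to a very ample divisor}

\begin{lemma}\label{veryample}
Let $H$ be an ample, globally generated divisor on a smooth complex projective variety $X$. There are a smooth projective variety $X'$ and a finite flat surjection $f:X'\to X$ such that $f^*H$ is very ample.
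\end{lemma}

\begin{proof}
Choose $m$ with $mH$ very ample, and a general basis $s_1,\dots,s_N$ of $H^0(X,mH)$. The divisors of the $s_i$ have simple normal crossings. So the equations $z_i^m=s_i$ define a smooth finite flat cover of $X$ in the total space of $\cO(H)^{\oplus N}$. Let $X'$ be a connected component.

For $0\ne x\in H^0(X,H)$, the ring of the affine open set $\{x\ne0\}$ is generated by the $s_i/x^m$. So the ring of its preimage is generated by the $z_i/x$. These preimages cover $X'$. Hence the $z_i$ and $H^0(X,H)$ together embed $X'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Take $(X,H)$ from Proposition \ref{ball} and $f:X'\to X$ from Lemma \ref{veryample}. Choose a rational $\tau>\mu_{\max}(\Omega_X)$ such that
\[
\gamma=\frac{(K_X^2-2c_2(X))H^{n-2}}{H^n}-(n+1)-(n-1)\tau^2>0 .
\]
By the Mehta--Ramanathan theorem, $T_X\langle\tau H\rangle$ has positive minimal slope on a general complete intersection curve of high degree. By Hartshorne's criterion \cite{Ha}, it is ample on that curve. Ampleness is open, so \eqref{star} holds with the same $\tau$ on all reductions of a suitable model of $X$, $H$ and $f$.

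Let $E'$ be an Ulrich bundle on a reduction $(X'_k,f^*H_k)$ of characteristic $p$. By the projection formula, $E=f_*E'$ is Ulrich on $(X_k,H_k)$, and its rank is $r=\deg f\cdot\rk E'$. Lemma \ref{rr} and Theorem \ref{bog}(1) with $\ell=n-1$ give
\[
\frac{(n-1)\tau^2+\gamma}{12}\le\delta(E)\le\tau^2\Bigl(\frac{n-1}{12}+2n^3\,\frac{r^{1/n}}p\Bigr).
\]
Therefore
\[
\rk E'\ge\frac1{\deg f}\Bigl(\frac{\gamma}{24n^3\tau^2}\Bigr)^np^n,
\]
and $(X',f^*H)$ is the required polarized variety.
\end{proof}

\begin{remark}
Only the order in $p$ is shown to be optimal. We have not determined the best constants or their dependence on the degree; for surfaces and large $e$, Pine's theorem gives the factor $2$ in place of $R$. For $n\ge3$ and a given variety satisfying \eqref{obstruction}, our results place the Ulrich complexity of the reductions between constant multiples of $p^2$ and $p^n$, but do not determine its order.
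\end{remark}

\end{document}
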